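# t-structures on arbitrary hereditary categories, and Sun's conjecture on weighted projective lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stanley and van Roosmalen classified the t-structures on the bounded derived category of a hereditary abelian category, assuming that certain inclusions have both a left and a right adjoint. We remove both assumptions. For every hereditary abelian category, t-structures correspond to chains of wide subcategories together with independently chosen torsion pairs. We simplify the resulting conditions for categories with enough injectives and for noetherian categories. As applications, we classify the t-structures on all weighted projective curves and prove Sun's conjecture on derived equivalences for weighted projective lines.

## 1. Introduction

### 1.1. Notation

Throughout, $\mathcal A$ is a hereditary abelian category, $\mathcal D=D^b(\mathcal A)$, and $H_n=H^{-n}$. Subcategories are full, additive and closed under isomorphisms.

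For $\mathcal C\subseteq\mathcal A$, let $\operatorname{Sub}\mathcal C$ and $\operatorname{Fac}\mathcal C$ consist of the subobjects and the quotients of objects of $\mathcal C$. Put
$$\mathcal C^{\perp_0}=\{A:\operatorname{Hom}(\mathcal C,A)=0\},\qquad \mathcal C^{\perp}=\{A:\operatorname{Hom}(\mathcal C,A)=0=\operatorname{Ext}^1(\mathcal C,A)\},$$
and define ${}^{\perp_0}\mathcal C$ and ${}^\perp\mathcal C$ dually.

A subcategory is *narrow* if it is closed under cokernels and extensions, and *wide* if it is also closed under kernels. It is *coreflective* if its inclusion has a right adjoint. A *torsion class* is the first member of a torsion pair.

For $\mathcal W$ wide, $\mathcal D(\mathcal W)$ denotes the thick subcategory of complexes with homology in $\mathcal W$. We call $\mathcal W$ *right* (*left*) *admissible* if $\mathcal D(\mathcal W)\to\mathcal D$ has a right (left) adjoint, and *admissible* if it has both.

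We write a t-structure as $(\mathcal U,\mathcal V)$, with $\operatorname{Hom}(\mathcal U,\mathcal V)=0$ and $\mathcal D=\mathcal U*\mathcal V$. Its aisle is $\mathcal U$ and its heart is $\mathcal U\cap\mathcal V[1]$.

### 1.2. Known results

Stanley and van Roosmalen [SR1] showed that an aisle $\mathcal U$ is determined by the *narrow sequence* $(H_n\mathcal U)_{n\in\mathbb Z}$. They determined which narrow sequences occur when $\mathcal A$ has enough injectives. Their main theorem [SR1, Theorem 1.3 and §8] uses two hypotheses:

- **(R)** $\operatorname{wide}\mathcal N$ is right admissible for every coreflective narrow subcategory $\mathcal N$.
- **(L)** $\operatorname{wide}\mathcal N$ is left admissible for every such $\mathcal N$.

Under (R) and (L), t-structures correspond to chains $(\mathcal W_n)$ of coreflective wide subcategories together with a tilting torsion class in each $\mathcal W_n\cap{}^\perp\mathcal W_{n-1}$. This covers finite-dimensional modules over finite-dimensional hereditary algebras. However, (L) fails for abelian groups, and (R) fails for coherent sheaves on a curve.

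Later classifications concern special t-structures or special categories.

- Angeleri Hügel and Hrbek [AH] study t-structures with definable coaisle, in particular over hereditary rings.
- Sakai [Sa] classifies bounded t-structures with homology-determined aisle over finite-dimensional algebras.
- Sun [Su] describes the bounded t-structures on weighted projective lines of domestic and tubular type.

Using their classification, Stanley and van Roosmalen proved the following for finite-dimensional hereditary algebras [SR2]: a bounded t-structure induces a derived equivalence if and only if its aisle is closed under the Serre functor. Sun proved the same for domestic and tubular weighted projective lines, and conjectured it for all weight types [Su, Conjecture 5.3].

### 1.3. New results

We replace the left perpendicular category by the right one, which is necessary by Example 7.1. We also replace admissibility by a weaker notion.

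**Definition.** For $\mathcal W$ wide, put $\mathcal E(\mathcal W)=\operatorname{wide}(\mathcal W\cup\mathcal W^\perp)$. Call $\mathcal W$ *locally admissible* if $\mathcal E(\mathcal W)$ is a Serre subcategory of $\mathcal A$.

Right admissibility is the special case $\mathcal E(\mathcal W)=\mathcal A$ (Lemma 2.2).

**Theorem A.** *Let $\mathcal A$ be any hereditary abelian category. The t-structures on $D^b(\mathcal A)$ are in bijection with the following data:*

- *an increasing chain $(\mathcal W_n)_{n\in\mathbb Z}$ of locally admissible wide subcategories;*
- *for each $n$, a torsion pair $(\mathcal T_n,\mathcal F_n)$ in $\mathcal B_n=\mathcal W_n\cap\mathcal W_{n-1}^\perp$ satisfying the conditions below, where $\mathcal N_n=\mathcal W_n\cap{}^{\perp_0}\mathcal F_n$.*

**(T1)** *No nonzero object of $\mathcal T_n$ embeds in an object of $\mathcal W_{n-1}$.*

**(T2)** *$\mathcal W_n\subseteq\operatorname{Sub}\mathcal N_n$.*

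**(T3)** *Every object of $\mathcal A$ has a largest subobject in $\operatorname{Fac}\mathcal N_n$, and the quotient by it lies in $\operatorname{Sub}(\mathcal W_{n-1}^\perp)$.*

*The corresponding aisle is $\mathcal U=\{X: H_nX\in\mathcal N_n\text{ for all }n\}$. Conversely, $\mathcal W_n=\operatorname{wide}H_n\mathcal U$ and $\mathcal T_n=\mathcal B_n\cap H_n\mathcal U$.*

Once the chain is fixed, no condition involves two different torsion pairs. So the decoupling that [SR1] obtains under (R) and (L) holds in general. Condition (T3) cannot be omitted (Example 7.3), but it disappears or simplifies in the main cases.

**Theorem B.** *The data of Theorem A take the following forms.*

1. *Suppose (R) holds; (L) is not needed. The data are the chains of right admissible wide subcategories, with torsion pairs satisfying (T1) and (T2).*
2. *Suppose $\mathcal A$ has enough injectives. The data are the chains of coreflective wide subcategories, with torsion pairs such that (T1) holds and $\mathcal F_n$ contains no nonzero injective object of $\mathcal W_n$.*
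3. *Suppose $\mathcal A$ is noetherian. The data are the chains of coreflective wide subcategories with $\mathcal W_n^{\perp_0}\subseteq\operatorname{Sub}(\mathcal W_{n-1}^\perp)$, with torsion pairs satisfying (T1), (T2) and:*

   **(T3′)** *for each $X\in\mathcal W_n$, there is a smallest kernel among the morphisms from $X$ to objects of $\mathcal F_n$.*

   *In a length category, (T3′) is automatic.*

Part 2 covers all modules over any hereditary ring, and all hereditary Grothendieck categories. The dual statements cover categories with enough projectives and artinian categories.

In the next two theorems, $\mathbb X$ is a weighted smooth projective curve over an algebraically closed field, of any genus and with any weights.

**Theorem C.** *The t-structures on $D^b(\operatorname{coh}\mathbb X)$, bounded or not, are in bijection with the decreasing chains $(\mathcal Y_n)_{n\in\mathbb Z}$ of admissible wide subcategories, together with torsion pairs $(\mathcal T_n,\mathcal F_n)$ in $\mathcal Y_n\cap{}^\perp\mathcal Y_{n+1}$ such that*
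$$\mathcal F_n\cap\operatorname{Fac}\mathcal Y_{n+1}=0,\qquad \mathcal Y_n\subseteq\operatorname{Fac}(\mathcal Y_n\cap\mathcal T_n^{\perp_0}).$$
*The coaisle is $\{X:H_nX\in\mathcal Y_n\cap\mathcal T_n^{\perp_0}\text{ for all }n\}$.*

On a weighted projective line, the admissible subcategories are those generated by exceptional sequences [E].

**Theorem D.** *Let $(\mathcal U,\mathcal V)$ be a bounded t-structure on $D^b(\operatorname{coh}\mathbb X)$ with heart $\mathcal H$, and let $\mathbb S$ be the Serre functor. The inclusion of $\mathcal H$ extends to a triangle equivalence $D^b(\mathcal H)\to D^b(\operatorname{coh}\mathbb X)$ if and only if $\mathbb S\mathcal U\subseteq\mathcal U$. In particular, Sun's conjecture holds.*

As in [SR1], the classifications are in terms of wide subcategories and torsion pairs. We do not classify those objects themselves.

## 2. Preliminaries

We use the following consequences of heredity without comment.

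- Every $X\in\mathcal D$ is isomorphic to $\bigoplus_n(H_nX)[n]$.
- $\operatorname{Ext}^1(A,-)$ preserves epimorphisms, and $\operatorname{Ext}^1(-,A)$ takes monomorphisms to surjections.
- $\mathcal C^\perp$ and ${}^\perp\mathcal C$ are wide, and $\mathcal C^\perp=(\operatorname{wide}\mathcal C)^\perp$.

We need two results from [SR1].

**(F1)** [SR1, Proposition 3.4, Corollary 3.5]. Let $\mathcal N$ be narrow and $\mathcal W=\operatorname{wide}\mathcal N$. Every object of $\mathcal W$ is the kernel of an epimorphism between objects of $\mathcal N$. Moreover, $\mathcal W\cap\operatorname{Fac}\mathcal N=\mathcal N$.

**(F2)** [SR1, Theorem 4.11], in the form of [Sa, §3]. A *narrow sequence* is an increasing sequence $(\mathcal N_n)$ of narrow subcategories such that every morphism from an object of $\mathcal N_n$ to an object of $\mathcal N_{n-1}$ has kernel in $\mathcal N_n$ and cokernel in $\mathcal N_{n-1}$. The assignment
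$$(\mathcal N_n)\longmapsto\{X:H_nX\in\mathcal N_n\text{ for all }n\}$$
is a bijection from narrow sequences to subcategories of $\mathcal D$ closed under $[1]$, extensions and summands.

In the situation of (F1), an object $C\in\mathcal W\cap\operatorname{Fac}(\mathcal W^\perp)$ satisfies $\operatorname{Ext}^1(\mathcal W,C)=0$. It is therefore injective in $\mathcal W$, and by (F1) it is a summand of an object of $\mathcal N$. Hence
$$\mathcal W\cap\operatorname{Fac}(\mathcal W^\perp)\subseteq\mathcal N. \tag{2.1}$$

For $\mathcal W$ wide and $\mathcal N$ narrow, write $\mathcal W\trianglelefteq\mathcal N$ if $\mathcal W\subseteq\mathcal N$ and every morphism from an object of $\mathcal N$ to an object of $\mathcal W$ has kernel in $\mathcal N$ and image in $\mathcal W$. The next lemma is a variant of Sakai's description of narrow sequences [Sa, §4].

**Lemma 2.1.** *A sequence $(\mathcal N_n)$ of narrow subcategories is a narrow sequence if and only if $\operatorname{wide}\mathcal N_{n-1}\trianglelefteq\mathcal N_n$ for all $n$.*

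*Proof.* Suppose it is a narrow sequence, and let $W\in\operatorname{wide}\mathcal N_{n-1}$. Write $W=\ker(N'\to N'')$ with $N',N''\in\mathcal N_{n-1}$. Then $W\in\mathcal N_n$. Let $g:N\to W$ with $N\in\mathcal N_n$. The composite $N\to N'$ has kernel $\ker g\in\mathcal N_n$ and cokernel in $\mathcal N_{n-1}$. So $\operatorname{im}g\in\operatorname{wide}\mathcal N_{n-1}$.

Conversely, suppose the relations hold. The cokernel of a morphism from $\mathcal N_n$ to $\mathcal N_{n-1}$ lies in $\operatorname{wide}\mathcal N_{n-1}\cap\operatorname{Fac}\mathcal N_{n-1}=\mathcal N_{n-1}$. ∎

The following five-term sequences are those used for Ext-orthogonal pairs in [KŠ].

**Lemma 2.2.** *Let $\mathcal W$ be wide. Then $\mathcal E(\mathcal W)=\mathcal A\cap(\mathcal D(\mathcal W)*\mathcal D(\mathcal W^\perp))$. Every $A\in\mathcal E(\mathcal W)$ lies in an exact sequence*
$$0\to Y_1\to W_0\to A\to Y_0\to W_{-1}\to0,\qquad W_i\in\mathcal W,\quad Y_i\in\mathcal W^\perp, \tag{2.2}$$
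*and $W_0\to A$ is a $\mathcal W$-coreflection. Moreover:*

- *if $A\in\operatorname{Fac}\mathcal W$, then $Y_0=W_{-1}=0$;*
- *if $A\in\mathcal W^{\perp_0}$, then $Y_1=W_0=0$;*
- *$\mathcal W$ is right admissible if and only if $\mathcal E(\mathcal W)=\mathcal A$.*

*Proof.* The right orthogonal of $\mathcal D(\mathcal W)$ is $\mathcal D(\mathcal W^\perp)$. So $\mathcal D(\mathcal W)*\mathcal D(\mathcal W^\perp)$ is triangulated, with functorial decomposition triangles. Since idempotents split in $\mathcal D$ [BS], it is thick. Its intersection with $\mathcal A$ is therefore wide and contains $\mathcal E(\mathcal W)$.

For $A$ in this intersection, the homology sequence of its decomposition triangle is (2.2). This shows that $A\in\mathcal E(\mathcal W)$. A morphism from $\mathcal W$ to $A$ vanishes in $Y_0$, and lifts uniquely to $W_0$ because $Y_1\in\mathcal W^\perp$.

The first two bullet points follow from $\mathcal W\cap\mathcal W^\perp=0$. The last is the usual characterization of right admissibility by a semiorthogonal decomposition. ∎

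## 3. Coreflective narrow subcategories

The next proposition shows that a local form of (R) always holds.

**Proposition 3.1.** *Let $\mathcal N$ be narrow and $\mathcal W=\operatorname{wide}\mathcal N$. Then $\mathcal N$ is coreflective if and only if $\mathcal W$ is locally admissible and every $A\in\mathcal A$ has a largest subobject $tA$ in $\operatorname{Fac}\mathcal N$. In that case:*

(a) *the coreflection $\varepsilon:rA\to A$ has image $tA$ and kernel in $\mathcal W^\perp$, and $A/tA\in\mathcal N^{\perp_0}$;*

(b) *every $Q$ with $\operatorname{Ext}^1(\mathcal N,Q)=0$ lies in $\mathcal E(\mathcal W)$.*

*Proof.* Suppose $\mathcal N$ is coreflective. Clearly $tA:=\operatorname{im}\varepsilon$ is the largest subobject of $A$ in $\operatorname{Fac}\mathcal N$.

*Proof of (a).* Put $K=\ker\varepsilon$. Uniqueness of factorizations gives $\operatorname{Hom}(\mathcal N,K)=0$. For $\operatorname{Ext}^1$ we argue as in Wakamatsu's lemma. Take an extension $0\to K\to Z\to N\to0$ with $N\in\mathcal N$. Its pushout $Z'$ along $K\to rA$ lies in $\mathcal N$. The morphism $Z'\to A$ given by $\varepsilon$ on $rA$ and by zero on $Z$ lifts to $\rho:Z'\to rA$. By uniqueness, $\rho$ is the identity on $rA$. It maps $Z$ into $K$, so it splits the extension. Thus $K\in\mathcal N^\perp=\mathcal W^\perp$.

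Now let $g:N\to A/tA$ with $N\in\mathcal N$. Pulling back $A$ along $g$ gives a class in $\operatorname{Ext}^1(N,tA)$, which lifts to $\operatorname{Ext}^1(N,rA)$. We obtain $Z\in\mathcal N$, an epimorphism $Z\to N$, and a morphism $Z\to A$ lying over $g$. This morphism lands in $tA$, so $g=0$.

*Proof of (b).* By (a), $\operatorname{Fac}\mathcal N\subseteq\mathcal E(\mathcal W)$. If $\operatorname{Ext}^1(\mathcal N,Q)=0$, then $Q/tQ\in\mathcal N^\perp=\mathcal W^\perp$. Hence $Q\in\mathcal E(\mathcal W)$.

*Local admissibility.* Let $\mathcal E'$ consist of the objects all of whose quotients lie in $\mathcal E(\mathcal W)$. It is closed under quotients and extensions. It is also closed under subobjects: if $L\subseteq K\subseteq X\in\mathcal E'$, then
$$K/L=\ker(X/L\to X/K)\in\mathcal E(\mathcal W).$$
So $\mathcal E'$ is a Serre subcategory contained in $\mathcal E(\mathcal W)$. It contains $\mathcal N$ by (a) and $\mathcal W^\perp$ by (b). Therefore $\mathcal E'=\mathcal E(\mathcal W)$.

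*The converse.* Suppose $\mathcal W$ is locally admissible and $tA$ exists. Then $tA\in\mathcal E(\mathcal W)\cap\operatorname{Fac}\mathcal W$. Lemma 2.2 gives an exact sequence $0\to Y_1\to W_0\to tA\to0$, and
$$\operatorname{Hom}(N,W_0)\cong\operatorname{Hom}(N,tA)=\operatorname{Hom}(N,A)\quad\text{for }N\in\mathcal N.$$
It remains to show that $W_0\in\mathcal N$. Lift an epimorphism $N\to tA$, with $N\in\mathcal N$, to $g:N\to W_0$. Then $\operatorname{im}g\in\mathcal N$ by (F1). The object $\operatorname{coker}g\in\mathcal W$ is a quotient of $Y_1$, so it lies in $\mathcal N$ by (2.1). Hence $W_0\in\mathcal N$. ∎

## 4. Which narrow sequences are aisles

**Lemma 4.1.** *Let $\mathcal W\trianglelefteq\mathcal N$ and $F\in\mathcal N^{\perp_0}\cap\mathcal E(\mathcal W)$. There is an exact sequence $0\to F\to M\to C\to0$ with $M\in\mathcal N^{\perp_0}\cap\mathcal W^\perp$ and $C\in\mathcal W$.*

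*Proof.* Lemma 2.2 gives such a sequence with $M\in\mathcal W^\perp$. Let $g:N\to M$ with $N\in\mathcal N$. The composite $N\to C$ has kernel $N'\in\mathcal N$ and image $I\in\mathcal W$. Since $g$ maps $N'$ into $F$, it vanishes on $N'$. So $g$ factors through $I$, and is zero. ∎

**Theorem 4.2.** *Let $(\mathcal N_n)$ be a narrow sequence, let $\mathcal W_n=\operatorname{wide}\mathcal N_n$, and let $\mathcal U$ be the subcategory given by (F2). Then $\mathcal U$ is an aisle if and only if, for all $n$,*
$$\mathcal N_n\text{ is coreflective}\qquad\text{and}\qquad\mathcal N_n^{\perp_0}\subseteq\operatorname{Sub}(\mathcal W_{n-1}^\perp).$$
*In that case, for $A\in\mathcal A$, the $\mathcal U$-truncation of $A[n]$ is $(r_nA)[n]\oplus C[n-1]$. Here $r_n$ is the $\mathcal N_n$-coreflection and $C$ is an injective object of $\mathcal W_{n-1}$.*

*Proof.* Let $\mathcal V=\{X:\operatorname{Hom}(\mathcal U,X)=0\}$. Then $X\in\mathcal V$ if and only if, for all $n$,
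$$H_nX\in\mathcal M_n:=\mathcal N_n^{\perp_0}\cap\mathcal W_{n-1}^\perp.$$

Suppose $\mathcal U$ is an aisle, and let $U\to A[n]\to V$ be a truncation triangle. For $i\ne n,n-1$ we have $H_iU\cong H_{i+1}V\in\mathcal N_i\cap\mathcal M_{i+1}=0$. There remains an exact sequence
$$0\to H_{n+1}V\to H_nU\to A\to H_nV\to H_{n-1}U\to0.$$
Since $H_nV\in\mathcal N_n^{\perp_0}$ and $H_{n+1}V\in\mathcal W_n^\perp$, the map $H_nU\to A$ is an $\mathcal N_n$-coreflection. If $A\in\mathcal N_n^{\perp_0}$, then $A$ embeds in $H_nV\in\mathcal W_{n-1}^\perp$. Finally, $H_{n-1}U$ is a quotient of $H_nV$, so it is injective in $\mathcal W_{n-1}$.

Conversely, assume the two conditions. It suffices to show that $A[n]\in\mathcal U*\mathcal V$ for all $A\in\mathcal A$ and all $n$. Proposition 3.1 gives exact sequences
$$0\to T\to A\to F\to0,\qquad 0\to K\to N\to T\to0,$$
with $N\in\mathcal N_n$, $K\in\mathcal W_n^\perp$ and $F\in\mathcal N_n^{\perp_0}$.

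A morphism from $\mathcal N_{n+1}$ to $K\subseteq N$ has image in $\mathcal W_n$ by Lemma 2.1, so it is zero. Thus $K\in\mathcal M_{n+1}$.

By Proposition 3.1, $\mathcal W_{n-1}$ is locally admissible. So $F\in\operatorname{Sub}(\mathcal W_{n-1}^\perp)\subseteq\mathcal E(\mathcal W_{n-1})$. Lemma 4.1 gives $0\to F\to M\to C\to0$ with $M\in\mathcal M_n$, and $C\in\mathcal N_{n-1}$ by (2.1).

We now have $A\in N*K[1]*C[-1]*M$. Since $\operatorname{Ext}^3(C,K)=0$, every object of $K[1]*C[-1]$ is the direct sum of the two terms. We may therefore interchange them:
$$A[n]\in\bigl(N[n]*C[n-1]\bigr)*\bigl(K[n+1]*M[n]\bigr)\subseteq\mathcal U*\mathcal V.\qquad∎$$

## 5. Proof of Theorem A

Fix $n$ and abbreviate $\mathcal W=\mathcal W_{n-1}$, $\mathcal W'=\mathcal W_n$, $\mathcal B=\mathcal B_n$ and $\mathcal N=\mathcal N_n$.

### From aisles to data

Let $\mathcal U$ be an aisle. Put $\mathcal N_n=H_n\mathcal U$ and $\mathcal W_n=\operatorname{wide}\mathcal N_n$. By Theorem 4.2 and Proposition 3.1, each $\mathcal W_n$ is locally admissible and $\mathcal N^{\perp_0}\subseteq\mathcal E(\mathcal W)$. Define
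$$\mathcal T_n=\mathcal B\cap\mathcal N,\qquad\mathcal F_n=\mathcal B\cap\mathcal N^{\perp_0}.$$

For $X\in\mathcal W'$, the kernel of the $\mathcal N$-coreflection of $X$ lies in $\mathcal W'\cap\mathcal W'^\perp=0$. So $tX\in\mathcal N$ and $X/tX\in\mathcal W'\cap\mathcal N^{\perp_0}$.

If $X\in\mathcal B$, then $\operatorname{Ext}^1(\mathcal W,X/tX)=0$. Also $\operatorname{Hom}(\mathcal W,X/tX)=0$, because $\mathcal W\subseteq\mathcal N$. Hence $X/tX$ and $tX$ lie in $\mathcal B$. Thus $(\mathcal T_n,\mathcal F_n)$ is a torsion pair in $\mathcal B$.

For arbitrary $X\in\mathcal W'$, apply Lemma 4.1 to $X/tX$. The resulting object $M$ lies in $\mathcal W'$, hence in $\mathcal F_n$. Therefore:

$(*)$ *Every $X\in\mathcal W'$ has a morphism to an object of $\mathcal F_n$ whose kernel is $tX\in\mathcal N$.*

It follows that $\mathcal N=\mathcal W'\cap{}^{\perp_0}\mathcal F_n$. In particular, the data determine $\mathcal U$.

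Condition (T2) follows from (F1). Condition (T3) follows from Theorem 4.2 and Proposition 3.1. If $T\in\mathcal T_n$ embeds in an object of $\mathcal W$, then $T\in\mathcal W$ by Lemma 2.1. So $T\in\mathcal W\cap\mathcal W^\perp=0$, which proves (T1).

### From data to aisles

Suppose data as in Theorem A are given. The subcategory $\mathcal N=\mathcal W'\cap{}^{\perp_0}\mathcal F_n$ is closed under extensions and under quotients in $\mathcal W'$, so it is narrow. By (T2), every object of $\mathcal W'$ is the kernel of an epimorphism in $\mathcal N$. So $\operatorname{wide}\mathcal N=\mathcal W'$. Also $\mathcal W\subseteq\mathcal N$, since $\mathcal F_n\subseteq\mathcal W^\perp$.

We claim that $\mathcal W\trianglelefteq\mathcal N$. Let $g:N\to W$ with $N\in\mathcal N$ and $W\in\mathcal W$, and put $I=\operatorname{im}g\in\mathcal N$.

*The kernel.* Since $I\subseteq W$, we have $\operatorname{Ext}^1(I,\mathcal F_n)=0$. Together with $\operatorname{Hom}(N,\mathcal F_n)=0$, this gives $\operatorname{Hom}(\ker g,\mathcal F_n)=0$. So $\ker g\in\mathcal N$.

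*The image.* Put $Q=W/I\in\mathcal W'$. By local admissibility, $Q\in\mathcal E(\mathcal W)$. Lemma 2.2 gives an exact sequence
$$0\to K\to W_0\to Q\to0$$
with $W_0\in\mathcal W$ and $K\in\mathcal W'\cap\mathcal W^\perp=\mathcal B$. The torsion part of $K$ embeds in $W_0$, so it vanishes by (T1). Thus $K\in\mathcal F_n$.

Lift $W\to Q$ to $h:W\to W_0$. Then $h$ maps $I\in\mathcal N$ into $K\in\mathcal F_n$, so $h(I)=0$. Hence $h$ induces a section of $W_0\to Q$. It follows that $Q\in\mathcal W$, and so $I\in\mathcal W$. This proves the claim.

By Lemma 2.1, $(\mathcal N_n)$ is a narrow sequence. By (T3) and Proposition 3.1, it satisfies the conditions of Theorem 4.2. It therefore defines an aisle. The chain of this aisle is $(\mathcal W_n)$, and its torsion classes are $\mathcal B_n\cap{}^{\perp_0}\mathcal F_n=\mathcal T_n$. So the two constructions are mutually inverse. ∎

## 6. Proof of Theorem B

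**Lemma 6.1.** *Let $\mathcal W\subseteq\mathcal W'$ be coreflective wide subcategories with $\mathcal W'^{\perp_0}\subseteq\operatorname{Sub}(\mathcal W^\perp)$. For a torsion pair $(\mathcal T,\mathcal F)$ in $\mathcal W'\cap\mathcal W^\perp$, condition (T3′) implies (T3).*

*Proof.* Put $\mathcal N=\mathcal W'\cap{}^{\perp_0}\mathcal F$, a narrow subcategory containing $\mathcal W$. Given $A\in\mathcal A$, let $X\to A$ be its $\mathcal W'$-coreflection. Choose $X\to F_0$, with $F_0\in\mathcal F$, whose kernel $K$ is the smallest possible.

We first show that $K\in\mathcal N$. Let $h:K\to F$ with $F\in\mathcal F$. The pushout of $X$ along $h$ gives a class in $\operatorname{Ext}^1(X/K,F)$. This class lifts to $\operatorname{Ext}^1(F_0,F)$, because $X/K\subseteq F_0$. We obtain $F'\in\mathcal F$ containing $F$, and a morphism $X\to F'$ extending $h$. By the choice of $K$, we have $h=0$.

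Since $\operatorname{Hom}(\mathcal N,X/K)=0$, the composite $K\to A$ is an $\mathcal N$-coreflection. By Proposition 3.1, its image $T$ is the largest subobject of $A$ in $\operatorname{Fac}\mathcal N$, and $A/T\in\mathcal N^{\perp_0}\subseteq\mathcal W^{\perp_0}$.

Let $I$ be the image of $X\to A$. By Proposition 3.1, $\mathcal E(\mathcal W)$ is a Serre subcategory and $A/I\in\mathcal W'^{\perp_0}$. So $A/I\in\mathcal E(\mathcal W)$. The object $I/T$ is a subquotient of $F_0$, so it also lies in $\mathcal E(\mathcal W)$. Thus $A/T\in\mathcal E(\mathcal W)\cap\mathcal W^{\perp_0}$, and Lemma 2.2 embeds it in an object of $\mathcal W^\perp$. ∎

**Part 1.** Under (R), the chain of an aisle consists of right admissible subcategories.

Conversely, take any such chain and any torsion pairs. By Lemma 2.2, each $\mathcal W_n$ is locally admissible and coreflective, and
$$\mathcal W_n^{\perp_0}\subseteq\mathcal W_{n-1}^{\perp_0}\subseteq\operatorname{Sub}(\mathcal W_{n-1}^\perp).$$
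For $X\in\mathcal W_n$, form (2.2) with respect to $\mathcal W_{n-1}$. Then $Y_0\in\mathcal B_n$. Every morphism from $X$ to an object of $\mathcal F_n\subseteq\mathcal W_{n-1}^\perp$ factors through $Y_0$, hence through the torsion-free quotient of $Y_0$. So (T3′) holds, and (T3) follows from Lemma 6.1.

**Part 2.** Let $\mathcal N$ be coreflective and narrow. By Proposition 3.1(b), the Serre subcategory $\mathcal E(\operatorname{wide}\mathcal N)$ contains all injectives, so it equals $\mathcal A$. Thus (R) holds, as observed in [SR1]. In particular, a wide subcategory is right admissible if and only if it is coreflective.

It remains to rewrite (T2). The coreflection onto $\mathcal W_n$ is right adjoint to an exact functor, so it preserves injectives. Hence $\mathcal W_n$ has enough injectives. Condition (T2) then says that they all lie in $\mathcal N_n$, that is, that they have no nonzero morphisms to $\mathcal F_n$. The image of such a morphism is injective in $\mathcal W_n$, so it is a summand of the target. Therefore (T2) holds exactly when $\mathcal F_n$ contains no nonzero injective of $\mathcal W_n$.

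**Part 3.** Take data as in Theorem A. A noetherian object has a largest subobject in $\operatorname{Fac}\mathcal W_n$, so $\mathcal W_n$ is coreflective by Proposition 3.1. Condition (T3) gives
$$\mathcal W_n^{\perp_0}\subseteq\mathcal N_n^{\perp_0}\subseteq\operatorname{Sub}(\mathcal W_{n-1}^\perp),$$
and $(*)$ gives (T3′). The converse follows from Proposition 3.1 and Lemma 6.1.

The kernels in (T3′) are closed under finite intersections. So there is a smallest one when $X$ has finite length. ∎

## 7. Examples

**Example 7.1 (the left perpendicular category loses information).** Let $\mathcal A$ be the category of abelian groups. Take $\mathcal W_n=0$ for $n<0$, let $\mathcal W_0$ be the $p$-primary torsion groups, and take $\mathcal W_n=\mathcal A$ for $n\ge1$. Then $\mathcal B_1=\operatorname{Mod}\mathbb Z[1/p]$.

Put $\mathcal F_n=0$ for $n\ne1$. For $\mathcal F_1$, take either $0$ or the reduced torsion-free $\mathbb Z[1/p]$-modules. By Theorem B(2), these choices give two different t-structures.

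In both cases $\mathcal N_1$ contains all torsion groups. The category ${}^\perp\mathcal W_0$ consists of torsion groups, since every other group has a nonzero map to $\mathbb Z(p^\infty)$. So the two t-structures have the same invariants $(\mathcal W_n,\ \mathcal N_n\cap{}^\perp\mathcal W_{n-1})$. Thus the parametrization of [SR1] need not be injective without (L).

**Example 7.2 (a t-structure that is not glued from tilts).** Take the quiver $1\rightleftarrows2\rightleftarrows3$ and add a loop at each vertex. Let $\mathcal A$ be the length category of its finite-dimensional nilpotent representations. In terms of dimension vectors, the Euler form is
$$\chi(X,Y)=-\sum_{|i-j|=1}x_iy_j.$$

Take $\mathcal W_n=0$ for $n<0$, let $\mathcal W_0$ be the representations supported at vertex $1$, and take $\mathcal W_n=\mathcal A$ for $n\ge1$. An object of $\mathcal W_0^\perp$ has $y_2=0$. It follows that $\mathcal B_1$ consists of the representations supported at $3$.

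Put $\mathcal F_1=\mathcal B_1$ and $\mathcal F_n=0$ otherwise. Then $\mathcal N_1$ contains the simples $S_1$ and $S_2$, and the length-two representation with top $S_2$ and socle $S_3$. So the Serre subcategory $\operatorname{Sub}\mathcal N_1$ is all of $\mathcal A$. The other conditions of Theorem B(3) are immediate, and we obtain a t-structure.

Both $\mathcal N_0$ and $\mathcal N_1$ differ from $0$ and $\mathcal A$. So this t-structure is not a shift of a Happel–Reiten–Smalø tilt of $\mathcal A$.

Moreover, $\mathcal D$ has no nontrivial semiorthogonal decomposition along which it could be glued. Indeed, the supports of the two components would be nonempty and cover $\{1,2,3\}$. Since $\chi$ vanishes from one component to the other, no vertex of one support could be adjacent to a vertex of the other. One support contains $2$, which forces both to equal $\{2\}$, a contradiction.

**Example 7.3 ((T3) is needed; compare [SR1, §10]).** In the category of finitely generated abelian groups, let every $\mathcal W_n$ be the finite groups. Then $\mathcal W_n^\perp=0$. So the chain is locally admissible, and (T1) and (T2) hold. Condition (T3) fails for the object $\mathbb Z$.

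## 8. Weighted curves: proof of Theorem C

If $\mathcal T$ is a torsion class in $\mathcal A$, then $\operatorname{wide}\mathcal T=\operatorname{Sub}\mathcal T$ by (F1). This is a Serre subcategory.

**Lemma 8.1.** *Condition (R) holds as soon as $\operatorname{Sub}\mathcal T$ is right admissible for every torsion class $\mathcal T$ of $\mathcal A$.*

*Proof.* Let $\mathcal N$ be coreflective and narrow, and put $\mathcal W=\operatorname{wide}\mathcal N$. By Proposition 3.1, $\operatorname{Fac}\mathcal N$ is a torsion class, and $\mathcal S=\operatorname{Sub}\operatorname{Fac}\mathcal N$ satisfies $\mathcal W\subseteq\mathcal S\subseteq\mathcal E(\mathcal W)$. Also $\mathcal S^\perp\subseteq\mathcal W^\perp$. Hence $\mathcal A=\mathcal E(\mathcal S)\subseteq\mathcal E(\mathcal W)$. ∎

We use the theorem of Bondal and Van den Bergh [BV, Theorem 1.3]. On an Ext-finite, idempotent-complete triangulated category with a strong generator, every cohomological functor of finite type is representable. Its hypotheses are self-dual, so it has the following consequence.

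**(F3)** Let $\mathcal A$ be Ext-finite over a field. If $\mathcal D(\mathcal W)$ has a strong generator, then $\mathcal W$ is admissible.

If $\mathcal D$ has a strong generator, its image under an adjoint $\mathcal D\to\mathcal D(\mathcal W)$ is again one. So in that case left admissible, right admissible and admissible all mean the same.

We also use these standard facts about $\mathcal A=\operatorname{coh}\mathbb X$ [GL1, GL2, LR].

1. $\mathcal A$ is hereditary and Ext-finite. Every sheaf is the direct sum of a vector bundle and a finite-length sheaf. Vector bundles are filtered by line bundles. $\operatorname{Ext}^1$ from a vector bundle to a finite-length sheaf vanishes.
2. Any two line bundles contain a common line bundle, with finite-length quotients. Every simple sheaf is a subquotient of every line bundle.
3. Some vector bundle $G$ maps onto every simple sheaf. One may take $G=\bigoplus_{i=0}^{p-1}\omega^{\otimes i}$, where $p$ is the least common multiple of the weights.
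4. $\mathcal D$ has a semiorthogonal decomposition into the derived category of the underlying curve and finitely many exceptional objects. Hence $\mathcal D$ has a strong generator, by [BV], and its Euler form has finite rank.

**Proposition 8.2.** *The category $(\operatorname{coh}\mathbb X)^{\mathrm{op}}$ satisfies (R).*

*Proof.* Let $(\mathcal T,\mathcal F)$ be a torsion pair in $\operatorname{coh}\mathbb X$. By the dual of Lemma 8.1, it suffices to show that the Serre subcategory $\mathcal S=\operatorname{Fac}\mathcal F$ is left admissible.

Suppose $\mathcal S$ contains a sheaf of positive rank. Then it contains a line bundle. By facts 1 and 2, it is all of $\operatorname{coh}\mathbb X$.

Otherwise $\mathcal S$ consists of finite-length sheaves. Let $0\to T\to G\to P\to0$ be exact with $T\in\mathcal T$ and $P\in\mathcal F$. For $F\in\mathcal F$, the exact sequence
$$0=\operatorname{Hom}(T,F)\to\operatorname{Ext}^1(P,F)\to\operatorname{Ext}^1(G,F)=0$$
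shows that $\operatorname{Ext}^1(P,\mathcal F)=0$. So $P$ is projective in $\mathcal S$.

By facts 1 and 3, every finite-length sheaf is a quotient of some $G^a$. Hence every object of $\mathcal F$, and so every object of $\mathcal S$, is a quotient of some $P^a$. By heredity, every object of $\mathcal S$ has a two-term resolution in $\operatorname{add}P$. Thus $P$ strongly generates $\mathcal D(\mathcal S)$, and (F3) applies. ∎

Theorem C is now Theorem B(1) applied to $(\operatorname{coh}\mathbb X)^{\mathrm{op}}$, together with (F3). ∎

## 9. Derived equivalences: proof of Theorem D

By Proposition 8.2 and fact 4, Theorem D is a special case of the following.

**Theorem 9.1.** *Let $\mathcal A$ be an Ext-finite hereditary category over a field, with Serre functor $\mathbb S$ on $\mathcal D$. Assume that:*

- *$\mathcal D$ has a strong generator;*
- *the Euler form has finite rank;*
- *$\mathcal A$ or $\mathcal A^{\mathrm{op}}$ satisfies (R).*

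*Let $(\mathcal U,\mathcal V)$ be a bounded t-structure with heart $\mathcal H$. The inclusion $\mathcal H\to\mathcal D$ extends to a triangle equivalence $D^b(\mathcal H)\to\mathcal D$ if and only if $\mathbb S\mathcal U\subseteq\mathcal U$.*

*Proof.* Necessity holds in any triangulated category with a Serre functor [SR2, §4].

For sufficiency we use the standard criterion [BBD, 3.1.16], [CHZ, §2]. A realization functor $D^b(\mathcal H)\to\mathcal D$ exists. It is an equivalence if every morphism $H\to H'[m]$, with $H,H'\in\mathcal H$ and $m\ge2$, is a composite of degree-one morphisms between objects of $\mathcal H$.

This criterion is self-dual. So is the condition $\mathbb S\mathcal U\subseteq\mathcal U$, since it is equivalent to $\mathbb S^{-1}\mathcal V\subseteq\mathcal V$. We may therefore assume that $\mathcal A$ satisfies (R).

Put $\mathcal N_n=H_n\mathcal U$ and $\mathcal W_n=\operatorname{wide}\mathcal N_n$. By (R) and (F3), every $\mathcal W_n$ is admissible. Applying boundedness to the homology objects of a generator shows that $\mathcal W_n=\mathcal A$ for $n\gg0$ and $\mathcal W_n=0$ for $n\ll0$. So only finitely many of the categories
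$$\mathcal G_n=\mathcal N_n\cap{}^\perp\mathcal W_{n-1}$$
are nonzero. Let $\mathcal G\subseteq\mathcal U$ consist of the finite direct sums of objects of the categories $\mathcal G_n[n]$.

Call a morphism between objects of $\mathcal U$ a *cover* if its cone lies in $\mathcal U[1]$. Equivalently, it induces an epimorphism on zeroth cohomology with respect to the t-structure. Direct sums and composites of covers are covers. If a composite $gf$ in $\mathcal U$ is a cover, then so is $g$.

**Step 1. Every object of $\mathcal U$ is covered by an object of $\mathcal G$.**

It suffices to treat $N[n]$ with $N\in\mathcal N_n$. We use induction on $n$, starting from $\mathcal N_n=0$ for $n\ll0$.

Put $\mathcal W=\mathcal W_{n-1}$. Since $\mathcal W$ is left admissible, the dual of Lemma 2.2 gives an exact sequence
$$0\to K\to G\to N\to Q\to C\to0,\qquad K,Q\in\mathcal W,\quad G,C\in{}^\perp\mathcal W.$$
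Since $\mathcal W\trianglelefteq\mathcal N_n$, the map $N\to Q$ has kernel in $\mathcal N_n$ and image in $\mathcal W$. Hence $G\in\mathcal G_n$, and $C\in\mathcal W\cap{}^\perp\mathcal W=0$.

By (F1), choose an exact sequence $0\to Q\to N'\to N''\to0$ with $N',N''\in\mathcal N_{n-1}$. As $N\to Q$ is an epimorphism, this sequence is the pushout of an extension $0\to N\to E\to N''\to0$. The composite $G\to E$ has kernel $K$ and cokernel $N'$.

Together with the connecting morphism of $E$, we get a morphism $G\oplus N''[-1]\to N$. By the octahedral axiom, its cone is the cone of $G\to E$, namely $N'\oplus K[1]$. Both $N'[n]$ and $K[n+1]$ lie in $\mathcal U[1]$. So
$$G[n]\oplus N''[n-1]\to N[n]$$
is a cover. Now apply the induction hypothesis to $N''[n-1]$.

**Step 2. A wide subcategory has only finitely many indecomposable projectives and injectives.**

By heredity, a nonzero morphism between indecomposable projectives is a monomorphism. By Hom-finiteness, a monic endomorphism is invertible. So any finite set of pairwise non-isomorphic indecomposable projectives can be ordered to make its Euler matrix triangular with nonzero diagonal. Its size is therefore at most the rank of the Euler form. The argument for injectives is dual.

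**Step 3. There is a single object $Z\in\mathcal U[1]$ such that the $\mathcal U[1]$-truncation of every object of $\mathcal G$ lies in $\operatorname{add}Z$.**

The category $\mathcal D$ is Krull–Schmidt. So it suffices to show, for each $n$, that only finitely many indecomposables occur as summands of the truncations of the objects $G[n]$ with $G\in\mathcal G_n$ indecomposable.

By Theorem 4.2, this truncation is
$$(r_{n-1}G)[n]\oplus C[n-1],$$
with $C$ injective in $\mathcal W_{n-2}$. Step 2 deals with the summands of $C$.

Put $\mathcal W=\mathcal W_{n-1}$ and form (2.2) for $G$. The projection of $G$ to $\mathcal D(\mathcal W^\perp)$ is $Y=Y_0\oplus Y_1[1]$. Since $G\in{}^\perp\mathcal W$, the projection functor induces isomorphisms
$$\operatorname{End}G\cong\operatorname{Hom}(G,Y)\cong\operatorname{End}Y.$$
So $Y$ is indecomposable, and there are two cases.

- *$Y_0=0$.* Then $G\in\operatorname{Fac}\mathcal W$, so $G$ is injective in ${}^\perp\mathcal W$. By Step 2, there are only finitely many such $G$.
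- *$Y_1=0$.* Then $r_{n-1}G\to G$ factors through the subobject $W_0\in\mathcal W$. Its kernel therefore lies in $\mathcal W$, and it also lies in $\mathcal W^\perp$ by Proposition 3.1. So $r_{n-1}G$ is a subobject of $G\in{}^\perp\mathcal W$, and is thus projective in $\mathcal W$. Step 2 applies again.

**Step 4. Every $X\in\mathcal U$ is covered by an object of $\mathcal H$.**

By hypothesis, $\mathbb SZ\in\mathcal U[1]$. A basis of $\operatorname{Hom}(X,\mathbb SZ)$ gives a triangle
$$X_0\to X\to(\mathbb SZ)^a\to X_0[1].$$
Then $X_0\in\mathcal U$, and $X_0\to X$ is a cover. By construction, $\operatorname{Hom}(X,\mathbb SZ)\to\operatorname{Hom}(X_0,\mathbb SZ)$ is zero. By Serre duality, so is $\operatorname{Hom}(Z,X_0)\to\operatorname{Hom}(Z,X)$.

By Step 1, choose a cover $X_1\to X_0$ with $X_1\in\mathcal G$. By Step 3, there is a truncation triangle $Z_1\to X_1\to\widetilde H\to Z_1[1]$ with $Z_1\in\operatorname{add}Z$ and $\widetilde H\in\mathcal H$. The composite $Z_1\to X_1\to X_0\to X$ vanishes. So the cover $X_1\to X$ factors through $\widetilde H$, and $\widetilde H\to X$ is a cover.

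**Step 5. Conclusion.**

Let $f:H\to H'[m]$ with $H,H'\in\mathcal H$ and $m\ge2$. Its fibre $X$ lies in $\mathcal U$, and $X\to H$ is a cover. Step 4 gives an epimorphism $\widetilde H\to H$ in $\mathcal H$ whose composite with $f$ is zero. If $K$ is its kernel in $\mathcal H$, then $f$ factors as $H\to K[1]\to H'[m]$. Induction on $m$ verifies the criterion. ∎

**Remark 9.2.** Finite-dimensional modules over a finite-dimensional hereditary algebra satisfy the hypotheses of Theorem 9.1. So the argument also gives a short new proof of the hard direction of the main theorem of [SR2].

By Happel's theorem [H], a connected piecewise hereditary algebra over an algebraically closed field is derived equivalent to a hereditary algebra or to a weighted projective line. The Serre functor criterion therefore holds for all such algebras, including the wild canonical algebras.

## References

[AH] L. Angeleri Hügel, M. Hrbek, *Parametrizing torsion pairs in derived categories*, Represent. Theory 25 (2021); arXiv:1910.11589.

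[BS] P. Balmer, M. Schlichting, *Idempotent completion of triangulated categories*, J. Algebra 236 (2001).

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BV] A. Bondal, M. Van den Bergh, *Generators and representability of functors in commutative and noncommutative geometry*, Mosc. Math. J. 3 (2003).

[CHZ] X.-W. Chen, Z. Han, Y. Zhou, *Derived equivalences via HRS-tilting*, Adv. Math. 354 (2019).

[E] A. Elagin, *Thick subcategories on weighted projective curves and nilpotent representations of quivers*, arXiv:2407.01207.

[GL1] W. Geigle, H. Lenzing, *A class of weighted projective curves arising in representation theory of finite dimensional algebras*, Lecture Notes in Math. 1273 (1987).

[GL2] W. Geigle, H. Lenzing, *Perpendicular categories with applications to representations and sheaves*, J. Algebra 144 (1991).

[H] D. Happel, *A characterization of hereditary categories with tilting object*, Invent. Math. 144 (2001).

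[KŠ] H. Krause, J. Šťovíček, *The telescope conjecture for hereditary rings via Ext-orthogonal pairs*, Adv. Math. 225 (2010).

[LR] H. Lenzing, I. Reiten, *Hereditary noetherian categories of positive Euler characteristic*, Math. Z. 254 (2006).

[Sa] A. Sakai, *Classifying t-structures via ICE-closed subcategories and a lattice of torsion classes*, arXiv:2307.11347.

[SR1] D. Stanley, A.-C. van Roosmalen, *t-structures on hereditary categories*, Math. Z. 293 (2019). Numbering follows arXiv:1202.4803.

[SR2] D. Stanley, A.-C. van Roosmalen, *Derived equivalences for hereditary Artin algebras*, Adv. Math. 303 (2016); arXiv:1402.3685.

[Su] C. Sun, *Bounded t-structures on the bounded derived category of coherent sheaves over a weighted projective line*, arXiv:1708.05274.
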